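# Ergodicity of switching diffusions with past-dependent switching: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Yin proved that a diffusion with countably many regimes and past-dependent switching rates is ergodic in total variation if it has a Lyapunov function and a suitably reachable regime that is elliptic everywhere. We replace their ellipticity hypothesis by a condition that is necessary and sufficient. The coefficients are only locally Lipschitz, and the noise may be arbitrarily degenerate or absent. For smoother coefficients the condition is deterministic: from every initial state, the associated control system reaches all points of one fixed ball at a common time. The main new tool is a constant rank theorem on Gaussian space, which gives a partial converse to the Bouleau–Hirsch criterion.

## 1. Introduction

### 1.1 The model

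Let $S=\{1,2,\dots\}$ be finite or infinite. Fix $r>0$, give $\mathcal C=C([-r,0];\mathbb R^n)$ the supremum norm, and put $E=\mathcal C\times S$. Write $X_t=(X(t+s))_{-r\le s\le 0}$. We study
$$dX(t)=b(X(t),\alpha(t))\,dt+\sigma(X(t),\alpha(t))\,dW(t),$$
where $W$ is a $d$-dimensional Brownian motion and $\alpha$ jumps from $i$ to $j\ne i$ at rate $q_{ij}(X_t)$. We assume throughout:

* **(A1)** For each $i$, the maps $b(\cdot,i)$ and $\sigma(\cdot,i)$ are locally Lipschitz, and the diffusion with the regime frozen at $i$ does not explode.
* **(A2)** Each $q_{ij}\ge0$ and each $q_i=\sum_{j\neq i}q_{ij}$ is continuous on $\mathcal C$ and bounded on bounded sets.
* **(A3)** The jump times do not accumulate.

These follow from either of the standing assumptions of [NY]. The process $Z_t=(X_t,\alpha(t))$ is constructed jump by jump and is strong Markov on $E$, with semigroup $P_t$.

Call $Z$ **ergodic** if there is a probability measure $\mu$ with $\|P_t(z,\cdot)-\mu\|_{TV}\to0$ for every $z\in E$. Then $\mu$ is the unique invariant probability measure.

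A *Lyapunov function* is a continuous $V:E\to[0,\infty)$ with $V(\phi,i)\to\infty$ uniformly as $|\phi(0)|\vee i\to\infty$. We write $\mathcal LV\le h$ if $V(Z_t)-\int_0^th(Z_s)ds$ is a local supermartingale from every initial state. This is what the functional Itô formula provides in [NY]. The basic drift condition, with positive constants, is
$$\mathcal LV\le -C_1+C_2\mathbf 1_{\{V\le H\}}.\tag{L}$$

### 1.2 Previous results

The main theorem of Nguyen and Yin [NY, Theorem 3.3] derives ergodicity and positive recurrence from (L) and one of two hypotheses, (H1) or (H2). Both require a regime $i^*$ that is elliptic at every point and can be reached from all other regimes. Their Theorem 3.4 gives an exponential rate under a geometric drift condition. (The arXiv statement of Theorem 3.3 prints $V\ge H$ in the indicator; its proof uses (L) with $V\ge0$.)

For the same model with uniformly bounded rates, Xi, Zhai and Zhu [XZZ] give sufficient conditions for ergodicity uniform in the initial state, using reflection coupling.

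Degenerate noise has been treated for rates without memory.

* For $\sigma=0$, bracket criteria are due to Bakhtin and Hurth [BaH] and to Benaïm, Le Borgne, Malrieu and Zitt [BLMZ].
* Tong and Majda [TM] use minorization in one accessible regime.
* Shirikyan [Sh] derives mixing of random dynamical systems from approximate and solid controllability.
* The closest result is Cheng's [Ch]. For countably many regimes, $b\in C^{n+3}$ and $\sigma\in C^{n+4}$, he proves exponential ergodicity from a geometric drift condition, controlled entrance at a common time, and one control at which the endpoint map is a submersion in the Brownian directions.

All of these are sufficient conditions.

### 1.3 New results

Let $E_R=\{(\phi,i):\|\phi\|\le R,\ i\le R\}$. Our recurrence condition is
$$\inf_{z\in E}\ \limsup_{T\to\infty}\frac1T\int_0^TP_t(z,E_R)\,dt>0\quad\text{for some }R.\tag{R}$$

A state $z^*$ is **accessible** if for every $z\in E$ and every neighbourhood $U$ of $z^*$ there is $t>0$ with $P_t(z,U)>0$.

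A state is **regular** if, starting from it, the Malliavin matrix of some $X(T)$ is invertible with positive probability. Here we differentiate with respect to both the Brownian motion and the switching times. The precise definition is in Section 3.

**Theorem 1.** *Under (A1)–(A3), the following are equivalent.*

* *(a) $Z$ is ergodic.*
* *(b) (R) holds, some state is accessible, and for every $z$ there is $t>0$ such that the $\mathbb P_z$-law of $X(t)$ is not singular with respect to Lebesgue measure.*
* *(c) (R) holds, and some state is both accessible and regular.*

For smoother coefficients, let $\sigma^i_k$ be the columns of $\sigma(\cdot,i)$, and let $\hat b^i=b(\cdot,i)-\frac12\sum_k(\nabla\sigma^i_k)\sigma^i_k$. Starting from $z=(\phi,i)$, consider
$$\dot x(t)=\hat b^{\iota(t)}(x(t))+\sigma(x(t),\iota(t))\,u(t),\qquad x_0=\phi,\quad \iota(0)=i.$$
Here $u\in L^2([0,T];\mathbb R^d)$, and $\iota$ is a right-continuous step function with finitely many jumps, all in $(0,T)$. The control is *admissible* if the solution exists on $[0,T]$ and $q_{\iota(t-)\iota(t)}(x_t)>0$ at each jump. Let $\mathcal A_T(z)$ be the set of endpoints $(x(T),\iota(T))$ of admissible controls.

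**Theorem 2.** *Suppose also that each $b(\cdot,i)$ is $C^2$ and each $\sigma(\cdot,i)$ is $C^3$. Then $Z$ is ergodic if and only if (R) and the following condition hold.*

**(C)** *There are a nonempty open $O\subset\mathbb R^n$ and $j\in S$ such that for every $z\in E$ there is $T>0$ with $O\times\{j\}\subset\mathcal A_T(z)$.*

Condition (C) contains no rank or bracket hypothesis, and $T$ may depend on $z$.

**Theorem 3.** *Assume (A1)–(A3).*

1. *(L) implies (R). Hence, under (L), $Z$ is ergodic if and only if it has an accessible regular state. In that case the hitting time of any Borel set $A$ with $\mu(A)>0$ satisfies $\mathbb E_z\tau_A\le V(z)/C_1+C_A$.*
2. *Suppose a Lyapunov function satisfies $\mathcal LV\le-cV+C$ with $c,C>0$, and there is an accessible regular state. Then for some $C',\lambda>0$,*
$$\sup_{|f|\le1+V}|P_tf(z)-\mu(f)|\le C'e^{-\lambda t}(1+V(z)).$$
3. *$Z$ is ergodic uniformly in $z$ if and only if it has an accessible regular state and $\inf_zP_t(z,E_R)>0$ for some $t,R$.*

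For $C^\infty$ coefficients, call $S'\subset S$ *bracket generating at $x$* if the Lie algebra generated by the fields $\partial_t+\hat b^i$ and $\sigma^i_k$, for $i\in S'$ and $k\le d$, spans $\mathbb R^{1+n}$ at $(0,x)$.

**Corollary 4.** *Assume (A1)–(A3) and (R).*

1. *If $\sigma(\phi(0),i)$ has rank $n$ at one accessible state $(\phi,i)$, then $Z$ is ergodic.*
2. *Let the coefficients be $C^\infty$ and let $(\phi,i)$ be accessible. If the communicating class of $i$ for the rate matrix at $\phi$ is bracket generating at $\phi(0)$, then $Z$ is ergodic.*
3. *If the coefficients are real analytic and $Z$ is ergodic, then $S$ is bracket generating at every point.*

Under (H1) or (H2), every state $(\phi,i^*)$ is accessible [NY, Lemma 3.4], so each of its neighbourhoods has positive invariant measure. Thus Theorem 3 and Corollary 4(1) contain Theorems 3.3 and 3.4 of [NY]. Theorem 3(3) characterizes the property studied in [XZZ]. Corollary 4(2) is a bracket criterion across regimes, a possibility raised in [TM]; see the discussion in [Ch].

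The results also cover rates without memory, a single regime, and $\sigma=0$. I am not aware of an earlier proof of the necessity in Theorem 1 even in those cases.

Several ideas are borrowed. Using switching times as noise is standard for switched flows [BaH, BLMZ]. Maximizing the rank of an endpoint map is classical in control theory [AS]. Stable covering of a ball is the idea behind solid controllability [Sh]. Erasing the memory by waiting without a jump is used in [NY].

The new ingredient is Theorem 5 below. It implies that a random vector in $\bigcap_p\mathbb D^{1,p}$ with an absolutely continuous law has an invertible Malliavin matrix with positive probability. For finite sums of Wiener chaoses this is known [NNP].

## 2. Two results on Gaussian space

Let $\Omega=\mathbb R^{\mathbb N}$ carry the standard Gaussian product measure. A Wiener space takes this form after a choice of orthonormal basis. Let $\mathbb D^{1,p}$ be the Malliavin–Sobolev spaces and $\mathbb D=\bigcap_{p<\infty}\mathbb D^{1,p}$. For $F\in\mathbb D^n$, the derivative $DF$ is an $n\times\infty$ matrix, with the same rank as the Malliavin matrix $DF\,DF^\top$.

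We use three standard facts [Nu, Chapter 1]:

* the chain rule for Lipschitz functions;
* the locality of $D$;
* a limit in probability of a bounded sequence in $\mathbb D^{1,p}$, $p>1$, lies in $\mathbb D^{1,p}$ with the same bound.

We also use Gross's inequality [Gr]:
$$\mathbb E[u^2\log u^2]-\mathbb E[u^2]\log\mathbb E[u^2]\le2\,\mathbb E|Du|^2.\tag{2.1}$$

**Slices.** Single out $k$ coordinates and write $\omega=(a,\omega')\in\mathbb R^k\times\Omega'$. Primes refer to $\Omega'$. For a ball $U\subset\mathbb R^k$ and $F\in\mathbb D$,
$$\mathbb E'\|F(\cdot,\omega')\|^p_{W^{1,p}(U)}\le C_{U,p}\|F\|_{1,p}^p.\tag{2.2}$$
Moreover $\int_UF\,da\in\mathbb D(\Omega')$, with derivative $\int_UD'F\,da$. Both facts follow by approximation with smooth cylindrical functions.

We always use the version of $F$ that is continuous in $a$. By Morrey's inequality, its $\frac12$-Hölder constant on $\bar U$ has all moments.

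Continuous $W^{1,p}$ maps with $p>k$ are differentiable almost everywhere and satisfy the area formula [FG, Chapter 5]. Thus, for $\Phi\in\mathbb D^k$ and $J=\det\nabla_a\Phi$, for almost every $\omega'$ and all bounded Borel $v$,
$$\int_Uv\,|J|\,da=\int_{\mathbb R^k}\ \sum_{a\in U:\ \Phi(a,\omega')=y}v(a)\,dy.\tag{2.3}$$
In particular, $J=0$ almost everywhere on the preimage of a null set.

A *rational ball* is an open ball with rational centre and radius.

### 2.1 A constant rank theorem

**Theorem 5.** *Let $F\in\mathbb D^n$, $\rho\in\mathbb D$ and $0\le k<n$. Suppose $\operatorname{rank}DF\le k$ almost surely on $\{\rho>0\}$. Then there is a Lebesgue-null Borel set $\mathcal N\subset\mathbb R^n$ such that $F\in\mathcal N$ almost surely on $\{\rho>0,\ \operatorname{rank}DF=k\}$.*

The following lemma replaces the fact that an open set has countably many components.

**Lemma 6.** *Let $\theta,I_1,I_2,\ldots\in\mathbb D^{1,2}$, with $0\le\theta\le1$ and $DI_l=0$ almost surely on $\{\theta>0\}$ for all $l$. Then, outside a null set, $I=(I_l)_{l\ge1}$ takes only countably many values on $\{\theta>0\}$.*

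*Proof.* For smooth bounded cylindrical $f$ with bounded derivatives, we have $\theta f(I)\in\mathbb D^{1,2}$ and $D(\theta f(I))=f(I)D\theta$. Since $D$ is closed, the monotone class theorem extends this to all bounded Borel $f$ on $\mathbb R^{\mathbb N}$.

Suppose the law of $I$ under the measure $\theta^2\mathbb P$ has a nonatomic part of mass $c>0$. For any $N$, choose disjoint Borel sets $A_1,\dots,A_N$, each of mass $c/N$. Apply (2.1) to each $\theta\mathbf 1_{A_l}(I)$ and sum. Since $x\log x\ge-1/e$, we get
$$-1/e+c\log(N/c)\le2\,\mathbb E|D\theta|^2.$$
This is false for large $N$. ∎

*Proof of Theorem 5.* For $k=0$, apply Lemma 6 with $\theta=\rho^+\wedge1$ and $I=F$.

Let $k\ge1$. The matrix $DF$ has countably many $k\times k$ minors, so it suffices to treat the event where a given one is nonzero. After relabelling, this minor is $J=\det\nabla_a\Phi$ with $\Phi=(F^1,\dots,F^k)$. Put $G=F^{k+1}$. We show that, on $\{\rho>0,J\ne0\}$, the point $(\Phi,G)$ lies on one of countably many deterministic graphs.

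Fix rational balls $U_0,U,Q\subset\mathbb R^k$ with $\bar U_0\subset U$. Fix $\chi\in C_c^\infty(U)$ equal to $1$ on $U_0$. Define
$$\Gamma=\{\omega':\ \rho(\cdot,\omega')>0\text{ on }\bar U,\quad\Phi(\bar U\setminus U_0,\omega')\cap\bar Q=\emptyset\}.$$

*Step 1: $\Gamma=\{\theta>0\}$ for some $\theta\in\mathbb D^{1,2}(\Omega')$ with $0\le\theta\le1$.* Put
$$\psi=\min\{1,\ \rho^+,\ \operatorname{dist}(\Phi,\bar Q)+\operatorname{dist}(a,\mathbb R^k\setminus U_0)\}\in\mathbb D.$$
Then $\Gamma=\{\min_{\bar U}\psi>0\}$. Let $K(\omega')$ be one plus the $\frac12$-Hölder constant of $\psi(\cdot,\omega')$ on $\bar U$. For $0<\varepsilon\le1$, set
$$A_\varepsilon=\int_U(\psi+\varepsilon)^{-2k-1}da,\qquad\delta=\varepsilon+\min_{\bar U}\psi.$$
Within distance $(\delta/K)^2\le4$ of a minimizer we have $\psi+\varepsilon\le2\delta$. That part of $U$ has volume at least $c_U(\delta/K)^{2k}$. Hence
$$\delta^{-1}\le CK^{2k}A_\varepsilon.\tag{2.4}$$
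Since $x^{2k+2}e^{-x}$ is bounded on $[0,\infty)$, it follows that
$$|D'e^{-A_\varepsilon}|\le(2k+1)e^{-A_\varepsilon}\delta^{-2k-2}\int_U|D\psi|\,da\le C'K^{2k(2k+2)}\int_U|D\psi|\,da.$$
The right side is in $L^2$ and does not depend on $\varepsilon$. So $\theta=\lim_{\varepsilon\downarrow0}e^{-A_\varepsilon}$ belongs to $\mathbb D^{1,2}(\Omega')$. It is positive on $\Gamma$, and by (2.4) it vanishes off $\Gamma$.

*Step 2: integrals with zero derivative on $\Gamma$.* For $\eta\in C_c^\infty(Q)$, let
$$I_\eta(\omega')=\int_U\chi\,G\,\eta(\Phi)\,J\,da.$$
Let $s$ be any coordinate of $\omega'$. Suppose first that $F$ is smooth and cylindrical, with no assumption on its rank. On $(s,a)$-space,
$$d\big(G\,\eta(\Phi)\,d\Phi^1\wedge\dots\wedge d\Phi^k\big)=\eta(\Phi)\,dG\wedge d\Phi^1\wedge\dots\wedge d\Phi^k.$$
Evaluate this on $(\partial_s,\partial_{a_1},\dots,\partial_{a_k})$, multiply by $\chi$, and integrate by parts in $a$. This gives
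$$\partial_sI_\eta=\int_U\chi\,\eta(\Phi)\det\frac{\partial(G,\Phi)}{\partial(s,a)}\,da+\sum_{l=1}^k(-1)^l\int_U(\partial_l\chi)\,G\,\eta(\Phi)\det\frac{\partial\Phi}{\partial(s,a_1,\dots,\widehat{a_l},\dots,a_k)}\,da.\tag{2.5}$$
Each determinant is linear in its $s$-column. So the $\ell^2$ norm over $s$ of the right side is at most $C\int_U(|F|+|DF|)^{k+1}da$. Approximating in $\mathbb D^{1,4(k+1)}$ shows that, for every $F\in\mathbb D^n$, we have $I_\eta\in\mathbb D^{1,2}(\Omega')$ and (2.5) holds.

Now take the $F$ of the theorem. For almost every $\omega'\in\Gamma$, the first integral in (2.5) vanishes, because its determinant is a minor of $DF$ of order $k+1$ and $\rho>0$ on $U$. The other integrals vanish because $\eta(\Phi)=0$ wherever $\nabla\chi\ne0$. Hence $D'I_\eta=0$ almost surely on $\Gamma$.

*Step 3: countably many graphs.* Define
$$\Theta(y,\omega')=\sum_{a\in U:\ \Phi(a,\omega')=y}(\chi\,G\operatorname{sgn}J)(a,\omega').$$
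By (2.3), $\Theta(\cdot,\omega')\in L^1(Q)$ and $I_\eta=\int_Q\eta\,\Theta\,dy$. Choose a countable family of functions $\eta$ that separates elements of $L^1(Q)$, and apply Lemma 6. We obtain deterministic Borel functions $\gamma_1,\gamma_2,\ldots:Q\to\mathbb R$ such that, for almost every $\omega'\in\Gamma$, there is an $l$ with
$$\Theta(y,\omega')=\gamma_l(y)\quad\text{for almost every }y\in Q.\tag{2.6}$$
Let $\mathcal N$ be the union, over all $l$ and all triples $(U_0,U,Q)$, of the sets
$$\{x\in\mathbb R^n:\ (x_1,\dots,x_k)\in Q,\quad|x_{k+1}|=|\gamma_l(x_1,\dots,x_k)|\}.$$
By Fubini's theorem, $\mathcal N$ is null.

*Step 4: conclusion.* Fix $\omega'$ outside the countably many exceptional sets above. Almost every $a$ with $\rho>0$ and $J\ne0$ has two properties. First, $\Phi(\cdot,\omega')$ is differentiable at $a$ with invertible derivative. Second, by (2.3), $\Phi(a,\omega')$ avoids the exceptional set in (2.6) for every triple whose event $\Gamma$ contains $\omega'$.

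Such a point $a$ is isolated in its fibre. Choose rational balls with $a\in U_0$ and $\bar U_0\subset U$, such that $\rho>0$ on $\bar U$ and $\bar U$ contains no other point of that fibre. Then choose $Q\ni\Phi(a,\omega')$ with closure disjoint from the compact set $\Phi(\bar U\setminus U_0,\omega')$.

For this triple, $\omega'\in\Gamma$, and the sum defining $\Theta(\Phi(a,\omega'),\omega')$ has one term. Thus $|G(a,\omega')|=|\gamma_l(\Phi(a,\omega'))|$ for some $l$, so $F(a,\omega')\in\mathcal N$. ∎

### 2.2 A stable lower bound

**Lemma 7.** *Let $(F_\lambda,\rho_\lambda)\in\mathbb D^{n+1}$ be indexed by a metric space and bounded in each $\mathbb D^{1,p}$. Suppose $(F_\lambda,\rho_\lambda)\to(F,\rho):=(F_{\lambda_0},\rho_{\lambda_0})$ in probability as $\lambda\to\lambda_0$, and*
$$\mathbb P(\rho>0,\ \operatorname{rank}DF=n)>0.$$
*Then there are a ball $Q\subset\mathbb R^n$, a constant $c>0$ and a neighbourhood of $\lambda_0$ on which*
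$$\mathbb E[f(F_\lambda);\rho_\lambda>0]\ge c\Big(\int_Qf\,dy\Big)^2\quad\text{for all Borel }f:\mathbb R^n\to[0,1].$$

*Proof.* Choose $n$ coordinates $a$ with $\mathbb P(\rho>0,\det\nabla_aF\ne0)>0$. At a point of differentiability with invertible derivative, a continuous map has local Brouwer degree $\pm1$. By countability, there are rational balls $U,Q$, a number $\varepsilon>0$ and an event $\Gamma\subset\Omega'$ of positive probability on which
$$\min_{\bar U}\rho>\varepsilon,\qquad\operatorname{dist}(F(\partial U),Q)>\varepsilon,\qquad\deg(F,U,y)\ne0\ \text{ for all }y\in Q.$$

For $p>n$, the embedding $W^{1,p}(U)\subset C(\bar U)$ is compact. Therefore $\|v\|_\infty\le\delta\|v\|_{W^{1,p}}+C_\delta\|v\|_{L^p}$ for every $\delta>0$. The hypotheses give convergence in every $L^p(\Omega)$. With (2.2), this yields
$$\mathbb E'\sup_{\bar U}\big(|F_\lambda-F|+|\rho_\lambda-\rho|\big)\to0.$$
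For $\lambda$ near $\lambda_0$, the supremum is therefore below $\varepsilon$ on an event $\Gamma_\lambda\subset\Gamma$ of probability at least $\mathbb P'(\Gamma)/2$.

On $\Gamma_\lambda$ we have $\rho_\lambda>0$ on $U$, and $F_\lambda(U)\supset Q$ by homotopy invariance of the degree. By (2.3) and Cauchy–Schwarz,
$$\tfrac12\mathbb P'(\Gamma)\int_Qf\le\mathbb E'\Big[\mathbf 1_{\Gamma_\lambda}\int_Uf(F_\lambda)\,|\det\nabla_aF_\lambda|\,da\Big]\le C\,\mathbb E[f(F_\lambda);\rho_\lambda>0]^{1/2}.\qquad∎$$

## 3. A Gaussian representation of the process

### Schemes

A *block* consists of a length $T>0$ and regimes $i_0,\dots,i_m$, where $m\ge0$ and consecutive regimes are distinct. We parametrize the $m+1$ holding times by $g\in\mathbb R^m$ as
$$Te^{g_l}\big/(e^{g_0}+\dots+e^{g_m}),\qquad 0\le l\le m,\quad g_0=0.$$
This is a diffeomorphism onto the open simplex. The holding times and their square roots are smooth, bounded and Lipschitz in $g$.

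A *scheme* is a finite sequence of blocks, each starting in the regime where the previous one ends. List the holding intervals of all its blocks in order, with regimes $j_1,\dots,j_M$ and durations $s_1,\dots,s_M$. Collect all the parameters into one vector $g$. Put $t_l=s_1+\dots+s_l$. The total length $T=t_M$ does not depend on $g$.

Let $z=(\phi,j_1)$, and let $g$ be standard Gaussian and independent of $W$. Solve
$$d\xi(u)=s_l\,b(\xi,j_l)\,du+\sqrt{s_l}\,\sigma(\xi,j_l)\,dW(u)\quad\text{on }[l-1,l],\qquad\xi(0)=\phi(0).\tag{3.1}$$
Return to real time by setting $Y(t_{l-1}+s_lu)=\xi(l-1+u)$ for $0\le u\le1$. On $[-r,0]$ set $Y=\phi-\phi(0)+\xi(0)$, a formula that makes sense for an arbitrary continuous path $\xi$. Define
$$F=\xi(M),\qquad\zeta=(Y_T,j_M),$$
$$L=w(g)\prod_{l<M:\ j_l\ne j_{l+1}}q_{j_lj_{l+1}}(Y_{t_l})\ \exp\Big(-\sum_{l=1}^M\int_{t_{l-1}}^{t_l}q_{j_l}(Y_t)\,dt\Big).$$
Here $w>0$ is the Jacobian of the parametrization divided by the Gaussian density. By (A2), $L$ and $\zeta$ are continuous functions of $\phi$, the block lengths, $g$ and the path $\xi$.

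Between jumps, $X$ follows a frozen diffusion. Given that diffusion $Y$, the next jump goes from $i$ to $j$ at time $t$ with density $q_{ij}(Y_t)\exp(-\int_0^tq_i(Y_s)ds)$. Iterating this, and using (A3) and Brownian scaling, gives
$$P_Tf(z)=\sum\mathbb E[L\,f(\zeta)],\qquad f\ge0.\tag{3.2}$$
The sum runs over the countably many schemes that start in the regime of $z$ and have any prescribed list of block lengths adding up to $T$.

The path $\xi$ is continuous in probability in $\phi(0)$ and the block lengths. So (3.2) and Fatou's lemma show that
$$(z,t)\mapsto P_t(z,U)\ \text{ is lower semicontinuous on }E\times(0,\infty)\text{ for open }U.\tag{3.3}$$

### Derivatives

The Cameron–Martin space of $(g,W)$ is $\mathcal H=\mathbb R^{\dim g}\oplus L^2([0,M];\mathbb R^d)$. Suppose first that the coefficients are bounded and globally Lipschitz. We use the differentiability theorem for Lipschitz equations ([BH]; [Nu, Theorem 2.2.1 and Proposition 1.2.4]). It applies to (3.1) because $g$ can be realized as a Brownian increment over a preliminary time interval.

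The theorem gives $\xi(u)\in\mathbb D^n$. For $h=(\gamma,v)\in\mathcal H$, on $[l-1,l]$,
$$\begin{aligned}d(D_h\xi)={}&s_l\,\bar b\,D_h\xi\,du+\sqrt{s_l}\sum_k\bar\sigma_k\,D_h\xi\,dW^k\\&+(D_hs_l)\,b\,du+(D_h\sqrt{s_l})\,\sigma\,dW+\sqrt{s_l}\,\sigma v\,du.\end{aligned}\tag{3.4}$$
Here $\bar b$ and $\bar\sigma_k$ are adapted matrix processes, bounded in terms of the Lipschitz constants and independent of $h$. The Burkholder and Gronwall inequalities give $\mathbb E\sup_u|D\xi(u)|^p<\infty$ for all $p$, locally uniformly in $\phi(0)$ and the block lengths.

The first line of (3.4) is a homogeneous linear equation with bounded coefficients. Its fundamental matrix $\Psi(u)$ is almost surely continuous and invertible.

For locally Lipschitz coefficients, $DF$ is defined by truncating the coefficients and using locality.

**Definition.** The state $z$ is *regular* if $\mathbb P(L>0,\ \operatorname{rank}DF=n)>0$ for some scheme started from $z$.

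### Localization

Fix $z$ and a scheme. The set $\{L>0\}$ is open in the separable space of pairs $(g,\xi)$. Hence it is a countable union of open balls $\mathcal B$ with the following property: $L$ is bounded below by a positive constant on $\mathcal B$, and stays so when $\phi$ and the block lengths are slightly perturbed. Call these balls *good*.

Let a good ball have centre $\beta$ and radius $\varepsilon$. Truncate the coefficients outside a large ball of $\mathbb R^n$ containing all paths in $\mathcal B$. With $\tilde\xi$ the resulting solution, put
$$\tilde F=\tilde\xi(M),\qquad\rho=\big(\varepsilon-\|(g,\tilde\xi)-\beta\|\big)^+.\tag{3.5}$$
Almost surely, $\{\rho>0\}=\{(g,\xi)\in\mathcal B\}$, and on this event $\tilde F=F$ and $D\tilde F=DF$.

To see that $\rho\in\mathbb D$, replace the supremum over time by a maximum over finitely many times. The resulting variables converge to $\rho$, and their derivatives are bounded by $C(1+\sup_u|D\tilde\xi(u)|)$. Thus $(\tilde F,\rho)\in\mathbb D^{n+1}$. As a function of $\phi$ and the block lengths, this pair is locally bounded in each $\mathbb D^{1,p}$ and continuous in probability.

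## 4. Proof of Theorem 1: (a) ⇒ (b) ⇒ (c)

**Lemma 8.** *For each $t>0$ and each null Borel set $\mathcal N\subset\mathbb R^n$, there is a null Borel set $\mathcal N'$ such that $\mathbb P_{(\phi,i)}(X(t)\in\mathcal N)=0$ whenever $\phi(0)\notin\mathcal N'$.*

*Proof.* Fix a block of length $t$. Its endpoint $F$ depends on $\phi$ only through $x=\phi(0)$. Treat $x$ as $n$ further standard Gaussian coordinates. For truncated coefficients, the linearized equation gives $\nabla_xF=\Psi(M)$, which is invertible. So $\mathbb P(F\in\mathcal N)=0$ by (2.3), and the same holds after removing the truncation.

By Fubini's theorem, this probability is zero for almost every fixed $x$. Take the union of the exceptional sets over all blocks of length $t$, and apply (3.2). ∎

**(a) ⇒ (b).** Condition (R) holds for any $R$ with $\mu(E_R)>0$. Every point of the support of $\mu$ is accessible.

Let $\mathcal N$ be null. By Lemma 8, there is an initial state from which $\mathbb P(X(t)\in\mathcal N)=0$ for all positive integers $t$. Hence $\mu\{\phi(0)\in\mathcal N\}=0$, so the law of $\phi(0)$ under $\mu$ is absolutely continuous. From any initial state, the law of $X(t)$ converges to it in total variation, and so is not singular for large $t$.

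**(b) ⇒ (c).** We show that every state $z$ is regular. Let $k$ be the largest integer such that $\mathbb P(L>0,\operatorname{rank}DF=k)>0$ for some scheme from $z$. Fix such a scheme, and suppose $k<n$. Define a nonzero finite measure on $E$ by
$$\kappa(A)=\mathbb E[L;\ \operatorname{rank}DF=k,\ \zeta\in A].$$

Append a block of integer length. Let $\hat F$, $\hat L$ and $\hat M$ belong to the longer scheme. For directions $h$ belonging to the original scheme, the second line of (3.4) vanishes on the new block. For each truncation, therefore,
$$D_h\hat F=\Psi(\hat M)\Psi(M)^{-1}D_hF.$$
It follows that $\operatorname{rank}D\hat F\ge\operatorname{rank}DF$ almost surely. By maximality of $k$, also $\operatorname{rank}D\hat F\le k$ almost surely on $\{\hat L>0\}$.

Apply Theorem 5 to the pair (3.5) for each good ball of the longer scheme. We obtain a null set $\mathcal N$ such that
$$\hat F\in\mathcal N\quad\text{almost surely on }\{\hat L>0,\ \operatorname{rank}DF=k\}.$$
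There are countably many blocks of integer length, so one set $\mathcal N$ serves for all of them.

The weight $\hat L$ is $L$ times the weight of the new block, run from $\zeta$ with independent noise. Summing over new blocks of integer length $t$ and using (3.2) gives
$$\int\kappa(dy)\,\mathbb P_y(X(t)\notin\mathcal N)=\sum\mathbb E[\hat L;\ \operatorname{rank}DF=k,\ \hat F\notin\mathcal N]=0.$$
So there is a state $y$ with $\mathbb P_y(X(t)\in\mathcal N)=1$ for all positive integers $t$.

Given any real $s>0$, choose an integer $t>s$. Lemma 8 at time $t-s$ and the Markov property give
$$1=\mathbb P_y(X(t)\in\mathcal N)\le\mathbb P_y(X(s)\in\mathcal N').$$
Thus the $\mathbb P_y$-law of $X(s)$ is singular for every $s>0$. This contradicts (b). ∎

## 5. Proof of Theorem 1: (c) ⇒ (a)

A set is *small* if, for some integer $N\ge1$, the measures $P_N(z,\cdot)$ with $z$ in the set dominate one nonzero measure. We use these facts about irreducible aperiodic chains from [MT].

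* The space is a countable union of small sets, and finite unions of small sets are small (Propositions 5.2.4 and 5.5.5, Theorem 5.5.7).
* If a small set is hit almost surely from every state, the chain is Harris recurrent (Proposition 9.1.7). It then has a $\sigma$-finite invariant measure $\pi$, finite on small sets (Chapter 10).
* For a Harris recurrent chain, the ratio of the occupation times of $A$ and $B$ tends almost surely to $\pi(A)/\pi(B)$, provided $\pi(A)<\infty$ and $0<\pi(B)<\infty$ (Theorem 17.3.2).
* If moreover $\pi$ is finite, the chain converges in total variation from every state (Theorem 13.3.3).

Let $z^*$ be accessible and regular.

*Step 1: a lower bound near $z^*$.* Choose a scheme and a good ball with $\mathbb P(\rho>0,\operatorname{rank}D\tilde F=n)>0$. Apply Lemma 7, with $\lambda$ consisting of the initial segment and the length of the first block. By (3.2), there are an open neighbourhood $U$ of $z^*$, an open interval $I_0$, a ball $Q$, a regime $j$ and constants $R_0,c>0$ such that
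$$\mathbb E_z[f(X(t));\ \alpha(t)=j,\ \|X_t\|\le R_0]\ge c\Big(\int_Qf\Big)^2\tag{5.1}$$
for $z\in U$, $t\in I_0$ and Borel $0\le f\le1$.

Let $Y^x$ be the diffusion frozen at $j$ and started at $x$. Its segment $Y^x_r$ involves no earlier history. Put
$$f_A(x)=\mathbb P\big((Y_r^x,j)\in A,\ \|Y^x_r\|\le R_1\big),\qquad\nu(A)=\int_Qf_A(x)\,dx,$$
where $R_1\ge R_0$ is so large that $\nu\ne0$. For $\|\phi\|\le R_0$, the event of no jump gives
$$P_r((\phi,j),A)\ge\exp\Big(-r\sup_{\|\psi\|\le R_1}q_j(\psi)\Big)f_A(\phi(0)).$$
Combining this with (5.1), and writing $I=I_0+r$, we obtain
$$P_t(z,A)\ge c'\,\nu(A)^2\qquad(z\in U,\ t\in I,\ A\subset E\text{ Borel}).\tag{5.2}$$

*Step 2: irreducibility and aperiodicity.* By accessibility and (3.3), the sets $\{P_s(\cdot,U)>0\}$ with rational $s>0$ cover $E$. One of them has positive $\nu$-measure. For that $s$, (5.2) gives $P_t(z,U)>0$ for all $z\in U$ and $t\in I+s$.

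Finite sums of elements of $I+s$ cover a half-line. Hence, for every $z\in E$, we have $P_t(z,U)>0$ for all large $t$. By (5.2), also $\nu\ll P_t(z,\cdot)$ for all large $t$. So the chain $(Z_N)_{N\in\mathbb N}$ is $\nu$-irreducible and aperiodic.

*Step 3: each $E_R$ is small.* Choose a small set $A$ with $\nu(A)>0$, and fix $t_0\in I$. For any $z$ there is an integer $N>t_0$ with $P_{N-t_0}(z,U)>0$. By (3.3) and (5.2), $P_N(\cdot,A)$ is bounded away from zero near $z$. Thus each point has a small neighbourhood, and compact sets are small.

Fix $R$ and an integer $N_0\ge r$. Consider the frozen diffusions with regime $i\le R$ and initial point $|x|\le R$. Their laws on $C([0,N_0+1];\mathbb R^n)$ depend continuously on $x$, so they form a tight family. Choose a compact set of paths that has probability at least $1/2$ under each of them.

The segments of these paths at times in $[N_0,N_0+1]$ form a compact subset of $\mathcal C$. By (A2), the conditional probability of no jump along these paths is bounded below, uniformly over initial states in $E_R$. So there are a compact $K\subset E$ and $\varepsilon>0$ with
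$$P_t(z,K)\ge\varepsilon\qquad(z\in E_R,\ N_0\le t\le N_0+1).\tag{5.3}$$
Since $K$ is small, so is $E_R$.

*Step 4: convergence.* Take $R$ as in (R). By (5.3),
$$P_{l+N_0+1}(z,K)\ge\varepsilon\int_l^{l+1}P_t(z,E_R)\,dt.$$
Hence, for some $\delta>0$ and all $z$,
$$\limsup_{N\to\infty}\frac1N\sum_{l=1}^NP_l(z,K)\ge\delta.\tag{5.4}$$
In particular, the chain hits $K$ with probability at least $\delta$ from every state. By Lévy's zero–one law it hits $K$ almost surely, so it is Harris recurrent.

If $\pi(E)=\infty$, compare $K$ with sets of arbitrarily large finite measure in the ratio theorem. The fraction of time spent in $K$ then tends to zero almost surely, contradicting (5.4). So $\pi$ is finite, and $P_N(z,\cdot)\to\mu=\pi/\pi(E)$ in total variation for every $z$.

Each $\mu P_t$ is invariant for $P_1$, and hence equals $\mu$. Therefore $\|P_t(z,\cdot)-\mu\|_{TV}$ is nonincreasing in $t$, and (a) follows. ∎

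## 6. Proof of Theorem 2

By Theorem 1, it suffices to show that (C) holds if and only if there is an accessible regular state.

We use the Stroock–Varadhan support theorem [SV] in the following form. Consider a Stratonovich equation with $C^1$ drift and $C^2$ diffusion fields, piecewise constant in time. Its solution lies in a given open set of paths with positive probability if and only if that set contains a solution of the associated control equation with an $L^2$ control. This form follows from the bounded case by truncation and the Markov property.

Write (3.1) in Stratonovich form and replace $\circ\,dW$ by $v(u)\,du$. Let $\mathcal U\subset\mathcal H$ be the open set of $(g,v)$ for which the solution exists and has $L>0$. Let $\bar F(g,v)$ be its endpoint. This map is $C^1$ jointly in $(g,v)$ and the initial point.

After rescaling time, points of $\mathcal U$ are admissible controls. Every admissible control arises in this way from a one-block scheme. We need two facts.

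**(S1)** For open $U\subset E$, we have $P_T(z,U)>0$ if and only if an admissible control steers $z$ to a state $(x_T,\iota(T))\in U$.

To see this, apply the support theorem for each fixed $g$ in (3.2). The set of $g$ for which a suitable control exists is open, so it has positive measure when it is nonempty.

**(S2)** The state $z$ is regular if and only if, for some scheme, $d\bar F$ has rank $n$ at a point of $\mathcal U$.

Take $h_1,\dots,h_n$ from a countable dense subset of $\mathcal H$ whose $L^2$ components are step functions. For fixed $g$, the process $(\xi,D_{h_1}\xi,\dots,D_{h_n}\xi)$ solves a Stratonovich equation of the kind above. Its control equation consists of the controlled form of (3.1) and the derivatives of that equation in the directions $h_l$. Apply the argument for (S1) to the open condition
$$L>0,\qquad\det(D_{h_1}F,\dots,D_{h_n}F)\ne0.$$
A bounded linear map $\mathcal H\to\mathbb R^n$ has rank $n$ exactly when one of these countably many determinants is nonzero. This proves (S2).

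*An accessible regular state implies (C).* Let $z^*$ be such a state. By (S2) and the implicit function theorem with parameters, there are a neighbourhood $U$ of $z^*$, a ball $O$, a regime $j$ and a time $T$ with $O\times\{j\}\subset\mathcal A_T(y)$ for all $y\in U$. By (S1), every state can be steered into $U$. Concatenating the controls gives (C).

*(C) implies an accessible regular state.* Pick $x^*\in O$. By (A1) and the support theorem, some controlled path in regime $j$ from $x^*$ exists on $[0,r]$. Steer any state to $(x^*,j)$ and then follow this path. The final state $z^*\in E$ does not depend on the initial state. By (S1), it is accessible.

Let $k$ be the largest rank of $d\bar F$, over all schemes from $z^*$ and all points of their sets $\mathcal U$. Suppose $k<n$, and let $y$ be the final state of a control attaining rank $k$.

Append to this control any admissible control from $y$. The derivative of an ODE solution with respect to its initial point is invertible. So the rank at the longer control is at least $k$, and hence equal to $k$.

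In each scheme, the set where the rank equals the maximum $k$ is open. By the classical constant rank theorem and separability of $\mathcal H$, its image lies in countably many $k$-dimensional $C^1$ submanifolds. Only countably many blocks have a given length $T$. Hence $\mathcal A_T(y)$ is null for every $T$, contradicting (C).

Thus $k=n$, and $z^*$ is regular by (S2). ∎

## 7. Proof of Theorem 3

**Part 1.** A local supermartingale bounded below on bounded time intervals is a supermartingale. So (L) gives
$$\liminf_{T\to\infty}\frac1T\int_0^TP_t(z,\{V\le H\})\,dt\ge\frac{C_1}{C_2},\qquad\mathbb E_z\tau_{\{V\le H\}}\le\frac{V(z)}{C_1}.\tag{7.1}$$

Fix an integer $N_0\ge r$ and a level $v>0$. The process $V(Z_t)+C_2(N_0-t)$ is a nonnegative supermartingale on $[0,N_0]$. If $V(z)\le v$, then with probability at least $1/2$ we have $V(Z_t)\le2(v+C_2N_0)$ throughout this interval. On that event, $|X(t)|\vee\alpha(t)$ is bounded by some $R=R(v)$. Thus
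$$P_{N_0}(z,E_{R(v)})\ge\tfrac12\quad\text{whenever }V(z)\le v.\tag{7.2}$$
Together with (7.1), this proves (R).

Now suppose there is an accessible regular state. By (7.2) and Step 3 of Section 5, all sublevel sets of $V$ are small. If $\mu(A)>0$, smallness and ergodicity give $t_1,\varepsilon>0$ with $P_{t_1}(\cdot,A)\ge\varepsilon$ on $\{V\le H\}$.

After the process hits $\{V\le H\}$, repeat the following cycle: run for time $t_1$, then wait until the process is in $\{V\le H\}$ again. Conditionally on the past, each cycle visits $A$ with probability at least $\varepsilon$. Its expected length is at most $t_1+(H+C_2t_1)/C_1$. Therefore
$$\mathbb E_z\tau_A\le\frac{V(z)}{C_1}+\frac1\varepsilon\Big(t_1+\frac{H+C_2t_1}{C_1}\Big).$$

**Part 2.** The hypothesis implies (L), and also
$$P_tV\le e^{-ct}V+(C/c)(1-e^{-ct}).\tag{7.3}$$
Harris's theorem [HM] states the following. Suppose a kernel $P$ satisfies $PV\le\gamma V+K$ with $\gamma<1$, and is minorized on $\{V\le v\}$ for some $v>2K/(1-\gamma)$. Then its powers converge geometrically in the $(1+V)$-weighted norm.

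Take $v>2C/c$ and $P=P_N$, where $N$ is a minorization time for the small set $\{V\le v\}$. This gives the bound at multiples of $N$, and (7.3) extends it to all $t$.

**Part 3.** Necessity follows from Theorem 1 and a choice of $R$ with $\mu(E_R)>0$. Conversely, Steps 1–3 of Section 5 do not use (R), so $E_R$ is small. The bound $\inf_zP_t(z,E_R)>0$ then gives Doeblin's condition on all of $E$. ∎

## 8. Proof of Corollary 4, and an example

**Part 1.** Use the block of length $1$ without jumps, for which $L>0$. After truncation, (3.4) gives
$$D_vF=\int_0^1\Psi(1)\Psi(u)^{-1}\sigma(\xi(u),i)\,v(u)\,du.$$
If $y$ is orthogonal to the range of $DF$, continuity at $u=0$ gives $y^\top\Psi(1)\sigma(\phi(0),i)=0$. Hence $y=0$. So $(\phi,i)$ is regular, and Theorem 1 applies.

**Part 2.** Finitely many of the fields $\partial_t+\hat b^j$ and $\partial_t+\hat b^j+\sigma_k^j$, with $j$ in the communicating class, already satisfy the Lie rank condition at $(0,\phi(0))$. Join their regimes and $i$ to one another by finitely many jumps with positive rates at $\phi$. By continuity, these jumps remain admissible along all sufficiently short paths with $|u|\le1$ that start from segments near $\phi$.

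Krener's theorem [AS, Theorem 8.1 and its proof] provides $n+1$ of these fields and arbitrarily small positive times at which the composition of their flows has rank $n+1$ in the times. At fixed total time, the spatial endpoint then has rank $n$. This persists when we insert sufficiently short visits to the connecting regimes.

By the implicit function theorem, a fixed ball is reached at a fixed time, in a fixed regime, from all states near $(\phi,i)$. Together with (S1), this gives (C).

**Part 3.** Suppose $S$ is not bracket generating at $x$. By the Nagano–Sussmann theorem [AS, Chapter 5], the orbit of $(0,x)$ under the analytic fields $\partial_t+\hat b^i$ and $\sigma^i_k$ is an immersed submanifold whose dimension is the Lie rank. This dimension is at most $n$.

The orbit contains all controlled space-time paths from $x$, and $t$ is a submersion on it. So its time slices are null in $\mathbb R^n$, and (C) fails. ∎

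**Example: a sharp threshold in the memory length.** Let $n=2$, $S=\{1,2,3\}$ and $(c_1,c_2,c_3)=(1,-1,0)$. Consider
$$dX^1=(c_\alpha-X^1)\,dt,\qquad dX^2=-X^2\,dt+\mathbf 1_{\{\alpha=3\}}\,dW,$$
with rates
$$q_{12}=q_{21}=q_{31}=1,\qquad q_{13}(\phi)=1\wedge\big(\phi^1(0)-\phi^1(-r)-1\big)^+,$$
and all other rates zero. Every frozen regime has singular transition laws, so [NY] does not apply. The rates have memory, so [Ch] does not apply. The function $V=1+|\phi(0)|^2$ satisfies $\mathcal LV\le-V+3$.

*This process is ergodic if and only if $r>\log2$, and then it is exponentially ergodic.*

Suppose $r\le\log2$, and start from $\phi=0$ in regime $1$. Then $|X^1|\le1$ and
$$X^1(t)-X^1(t-r)\le2(1-e^{-r})\le1.$$
Regime $3$ is never entered, so $X^2\equiv0$. Condition (b) of Theorem 1 fails.

Suppose $r>\log2$. From any state, apply the following control.

1. Move to regime $2$ and stay until $x^1$ is close to $-1$.
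2. Spend time $r$ in regime $1$. Then $x^1$ has increased by more than $1$, so a jump to regime $3$ is admissible.
3. Spend unit time in regime $3$, steering $x^2$ to any chosen value.
4. Return through regime $1$ to regime $2$, and stay until $x^1\in(-2,-\frac12)$.
5. Spend a further time $3-s$ in regime $2$ and time $s$ in regime $1$, where $0<s<3$.

As $s$ varies, the final value of $x^1$ covers $(-\frac12,\frac12)$. The final value of $x^2$ is arbitrary, and the total time depends on neither choice. So (C) holds with $O=(-\frac12,\frac12)\times\mathbb R$ and $j=1$. Theorems 1–3 give exponential ergodicity.
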